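\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectrum and resolvent of banded matrices]{Spectrum and resolvent of bounded banded matrices\\ with positive bidiagonal factorization and\\ the support of mixed multiple orthogonality}
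\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral Favard theorem for bounded banded matrices with a positive bidiagonal factorization is strengthened, with no additional hypothesis, to a theorem about operators. The support of the matrix of measures is the intersection of the spectra of the banded matrix on weighted $\ell^2$ spaces, and its accumulation points form the intersection of the essential spectra. The least weighted norm of the resolvent is the inverse distance to the support, up to an explicit factor whose growth near the origin is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral theorem for a bounded Jacobi matrix $J$ has two halves. The first provides a positive measure for which the recursion polynomials are orthogonal. The second says that this measure describes the operator: its support $S$ is the spectrum, its atoms are the eigenvalues, the accumulation points of $S$ form the essential spectrum, and $\|(z-J)^{-1}\|=1/\dist(z,S)$. Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM} extended the first half to bounded banded matrices that, after a shift, have a positive bidiagonal factorization. Here we prove the second half for the same matrices.

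The operators behind multiple orthogonality are not normal. Kalyagin \cite{Kalyagin} and Beckermann and Osipov \cite{BO} related the resolvent set of a fixed banded operator to the Hermite--Pad\'e approximation of its Weyl functions; see also the questions in \cite[\S4.2]{VAC}. For banded Toeplitz matrices, the work of Schmidt and Spitzer \cite{SS} describes the limit set of the eigenvalues of the truncations as an intersection of spectra on exponentially weighted spaces, cf.\ \cite[Ch.~11]{BG}. That formula is the model for our description of the support.

The theorem of \cite{BFM}, preceded by the Hessenberg case \cite{BFM0}, has been developed in several directions. Normality of the polynomials was studied in \cite{BFM2}, and the existence of the measures was extended to unbounded matrices in \cite{BFM3}. In \cite{M1} the Weyl matrix is approximated by matrix continued fractions, and in \cite{M2} the measures are computed for Toeplitz matrices and for their finite modifications. To our knowledge, the support had not been identified with a spectrum for general coefficients, nor had the resolvent been estimated near the support.

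Let $T$ be a bounded semi-infinite matrix with $p\geqslant1$ subdiagonals and $q\geqslant1$ superdiagonals that has a positive bidiagonal factorization, and put
\[
m=p+q.
\]
Let $S$ be the support of its matrix of measures and $\eta$ the supremum of the eigenvalues of its truncations. Conjugating $T$ by a positive diagonal matrix $D$ leaves $S$ unchanged, but it changes the spectrum on $\ell^2$. Theorem~\ref{teo:main} shows that this is the only discrepancy. With $D$ ranging over the diagonal matrices that keep $DTD^{-1}$ bounded, we have $S=\bigcap_D\sigma(DTD^{-1})$, and for $z\notin S$
\[
\frac1{\dist(z,S)}\leqslant\inf_D\big\|(z-DTD^{-1})^{-1}\big\|\leqslant
\frac{Cm^2}{\dist(z,S)}\Big(1+\frac{\eta}{|z|+\dist(z,S)}\Big)^{1/2},
\]
where $C$ is an absolute constant. The theorem also identifies the accumulation points of $S$ and the nonzero atoms. The entries of $T$ need not have limits or positive lower bounds. Theorem~\ref{teo:optimal} shows that, for every $(p,q)\neq(1,1)$, the square root cannot be replaced by a function of slower growth, and that $D$ must be allowed to depend on $z$. We do not claim that the factor $m^2$ is optimal, and we do not treat matrices with $\eta=\infty$.

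The main difficulty is that there is no symmetry to work with. Our substitute is the following fact: for $x>0$ outside its spectrum, a truncation of $T/x$ is a product of $m$ interpolation operators, and these are orthogonal projections for the indefinite form $\int(|f'|^2-|f|^2)$. Several known ideas enter the argument. Bidiagonal matrices are read as corner cutting, as in \cite{GM}, and the number of sign changes is used as a Lyapunov function, as in \cite{MPS}. The energy identity of Section~\ref{sec:circles} is the one behind the Ostrowski--Reich theorem and the method of subspace corrections \cite{XZ}. For a definite form, a resolvent bound for products of orthogonal projections is known \cite{DD,BS}. Our task is to pass from an indefinite form to a \emph{diagonal} norm, with constants independent of the size of the matrix. Finally, Lemma~\ref{lem:max} is an instance of complex interpolation of families of weighted spaces \cite{CCRSW}.

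The rest of this introduction collects the results that we quote and fixes the notation.

\subsection{Totally nonnegative matrices and bidiagonal factorizations}

A matrix is totally nonnegative (TN) if none of its minors is negative. For a real vector $u$, let $\var(u)$ be its number of sign changes once the zero entries are removed. We write $e_a$ for the vectors of the canonical basis.

\begin{teo}[See \cite{Pinkus,FZ}]\label{teo:TN}
The following hold for finite matrices.
\begin{enumerate}
\item Nonnegative bidiagonal matrices are TN, and so are products of TN matrices. The eigenvalues of a square TN matrix are real and nonnegative.
\item If $F$ is TN, then $\var(Fu)\leqslant\var(u)$.
\item For each $\ell$ there are pairs $(a_r,b_r)$, $1\leqslant r\leqslant\ell^2$, with $|a_r-b_r|\leqslant1$, such that the ordered products $\prod_r(I+t_re_{a_r}e_{b_r}^\top)$, $0<t_r<1$, fill an open subset of $\R^{\ell\times\ell}$.
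\end{enumerate}
\end{teo}

Item iii) is part of the Whitney--Loewner parametrization of totally positive matrices.

\begin{defi}
The matrix $T=(T_{i,j})_{i,j\geqslant0}$ has a positive bidiagonal factorization (PBF) if
\[
T=L_1\cdots L_p\,\Delta\,U_q\cdots U_1,
\]
where $\Delta$ is positive diagonal, and the $L_k$ (respectively $U_k$) are lower (upper) bidiagonal with unit diagonal and positive subdiagonal (superdiagonal).
\end{defi}

All entries in the band of such a matrix are positive. Its truncation $T^{[N]}=(T_{i,j})_{i,j=0}^N$ is the product of the truncated factors, hence TN.

\subsection{The matrix of measures and the Green matrix}

Let $\nu\in\R^{p\times p}$ and $\xi\in\R^{q\times q}$ be lower unitriangular. The recursion polynomials form the $p\times\infty$ matrix $A(x)$ and the $\infty\times q$ matrix $B(x)$ that solve $AT=xA$ and $TB=xB$ and have leading square blocks $\nu^\top$ and $\xi$. Let $[\zeta,\eta]$ be the smallest closed interval containing the eigenvalues of all the $T^{[N]}$.

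\begin{teo}[Favard spectral representation, \cite{BFM}]\label{teo:BFM}
Let $T$ be bounded and let $T+sI$ have a PBF for some $s\geqslant0$. Then $\nu$ and $\xi$ can be chosen so that there is a $q\times p$ matrix $\Psi$ of finite positive measures, supported in $[\zeta,\eta]$, with $\int B(x)\dd\Psi(x)A(x)=I$ entrywise.
\end{teo}

\begin{defi}[Support and Green matrix]
Fix $\nu,\xi,\Psi$ as in Theorem~\ref{teo:BFM}. We denote by $S$ the union of the supports of the entries of $\Psi$, and by $S'$ the set of accumulation points of $S$. The Green matrix is defined entrywise by
\[
G(z)=\int\frac{B(x)\dd\Psi(x)A(x)}{z-x},\qquad z\in\C\setminus S.
\]
\end{defi}

Biorthogonality and the recursions give $T^n=\int x^nB\dd\Psi A$, and also
\begin{equation}\label{eq:formal}
(z-T)G(z)=G(z)(z-T)=I,
\end{equation}
where only finite sums occur. Expanding in powers of $1/z$ we get $G(z)=(z-T)^{-1}$ for $|z|>\|T\|$. The leading $q\times p$ block of $G$ is
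\begin{equation}\label{eq:corner}
\xi\int\frac{\dd\Psi(x)}{z-x}\,\nu^\top .
\end{equation}
By Stieltjes inversion, $S$ is the set of singularities of this block. In particular, $G$ and $S$ depend only on $T$.

\subsection{Weights}

\begin{defi}[Admissible weights]
A weight is a matrix $D=\diag(d_0,d_1,\dots)$ with $d_i>0$ and $d_0=1$. We write $X_D=DXD^{-1}$. A weight is admissible if $T_D$ is bounded on $\ell^2$.
\end{defi}

Thus $T_D$ is $T$ acting on the space with norm $(\sum_i d_i^2|u_i|^2)^{1/2}$. Norms of matrices are always $\ell^2$ operator norms. The essential spectrum $\sigma_{\rm ess}(X)$ is the set of $z$ for which $z-X$ is not a Fredholm operator of index zero.

If $\|T_D\|\leqslant K$, then
\begin{equation}\label{eq:ratio}
\frac{T_{i,i+1}}{K}\leqslant\frac{d_{i+1}}{d_i}\leqslant\frac{K}{T_{i+1,i}},
\end{equation}
and the same holds for truncations. So any sequence of weights with a common $K$ has a subsequence converging entrywise to a weight. Upper bounds for norms are preserved under entrywise limits of matrices.

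A shift of $T$ only translates $\Psi$ and the spectra. Hence, \emph{in Sections~\ref{sec:interp}--\ref{sec:ident} we take $s=0$}, so that $S\subseteq[0,\eta]$. The letter $C$ denotes absolute constants.

\section{Bidiagonal factorization and trigonometric interpolation}\label{sec:interp}

Fix $N\geqslant1$ and a number $x>0$ that is not an eigenvalue of $T^{[N]}$. Put $n=N+1$ and, up to Proposition~\ref{pro:finite}, label rows and columns by $1,\dots,n$. Absorbing $\Delta/x$ into one factor, write
\[
x^{-1}T^{[N]}=F_m\cdots F_1,
\]
with $q$ upper and $p$ lower bidiagonal factors, each positive on its two diagonals. The index $k$ of $F_k$ is read modulo $m$.

We extend $F_k$ to a bidiagonal matrix $\hat F_k$ with indices $0,\dots,n+1$. Its entries $(0,0)$ and $(n+1,n+1)$ are $1$. Its entry $(1,0)$ is $1$ if $F_k$ is lower, and its entry $(n,n+1)$ is $1$ if $F_k$ is upper. The other new entries are zero. Each of the rows $1,\dots,n$ now has exactly two positive entries.

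\begin{defi}[Periodic solutions]
A periodic solution is a sequence $u^k\in\R^{n+2}$, $k\in\mathbb Z$, with $u^k=\hat F_ku^{k-1}$ and $u^{k+m}=u^k$.
\end{defi}

The entries $u^k_0$ and $u^k_{n+1}$ do not depend on $k$. They can be prescribed freely and they determine the solution, because $1$ is not an eigenvalue of $F_m\cdots F_1$. So the periodic solutions form a two-dimensional space.

\begin{lemma}\label{lem:signs}
Let $u$ be a nonzero periodic solution. Then no $u^k$ has two adjacent zero entries. If $u^k_i=0$ and $1\leqslant i\leqslant n$, then $u^k_{i-1}u^k_{i+1}<0$.
\end{lemma}

\begin{proof}
Every $u^k$ is nonzero. The sequence $\var(u^k)$ is nonincreasing and periodic, hence constant.

For $1\leqslant i\leqslant n$, the entry $u^k_i$ is a positive combination of two adjacent entries of $u^{k-1}$, which we call its parents. We call a zero $u^k_i$ \emph{free} if its parents are not both zero. They then have opposite signs, and by deleting one of the two entries in row $i$ of $\hat F_k$ we can give $u_i^k$ either sign. The modified matrix is still TN. By Theorem~\ref{teo:TN} ii), no assignment of signs to free zeros can increase $\var(u^k)$.

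Suppose that $u^k_i=u^k_{i+1}=0$. If $1\leqslant i<n$, the two entries share a parent, so if one is free then both are, and suitable opposite signs increase $\var(u^k)$. If $i=0$ and $u^k_1$ is free, we increase $\var(u^k)$ by giving it the sign opposite to that of the first nonzero entry. The case $i=n$ is symmetric. Hence neither zero is free.

It follows that if $u^k$ vanishes on an interval of at least two indices, then $u^{k-1}$ vanishes on that interval extended by one index, to the left if $F_k$ is lower and to the right if $F_k$ is upper, as long as there is room. Factors of both kinds occur. Going back far enough we find a vanishing $u^{k'}$, which is impossible.

Consequently every zero $u^k_i$ with $1\leqslant i\leqslant n$ is free and has nonzero neighbors. If they had the same sign, we could again increase $\var(u^k)$.
\end{proof}

\begin{defi}[Meshes and interpolation]
A sinusoid is a solution of $f''+f=0$. A mesh of $[0,\Theta]$ is a set $Z=\{0=t_0<t_1<\dots<t_{n+1}=\Theta\}$ whose cells $(t_i,t_{i+1})$ have length less than $\pi$. Its interpolation operator sends $f\in H^1_0(0,\Theta)$ to the continuous function that agrees with $f$ on $Z$ and is a sinusoid on each cell.
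\end{defi}

On a cell $(c,c')$ the interpolant is
\begin{equation}\label{eq:interp}
\frac{\sin(c'-t)}{\sin(c'-c)}f(c)+\frac{\sin(t-c)}{\sin(c'-c)}f(c'),
\end{equation}
and both coefficients are positive. For meshes $Z_k=\{t^k_i\}$ we denote the interpolation operators by $\Pi_k$ and their ranges by $V_k$.

\begin{pro}[Interpolation model]\label{pro:model}
There are meshes $Z_k=Z_{k+m}$ of an interval $[0,\Theta]$ and numbers $r^k_i=r^{k+m}_i>0$ such that:
\begin{enumerate}
\item For $1\leqslant i\leqslant n$, the point $t^k_i$ lies in $(t^{k-1}_{i-1},t^{k-1}_i)$ if $F_k$ is lower, and in $(t^{k-1}_i,t^{k-1}_{i+1})$ if $F_k$ is upper.
\item With the coordinates $\big(r^k_if(t^k_i)\big)_{i=1}^n$ on $V_k$, the map $\Pi_k\colon V_{k-1}\to V_k$ has matrix $F_k$.
\end{enumerate}
In particular, $P=\Pi_m\cdots\Pi_1$ acts on $V_0$ with matrix $x^{-1}T^{[N]}$.
\end{pro}

\begin{proof}
Let $\gamma^k_i\in\R^2$ collect the entries of a basis of periodic solutions, and put $W^k_i=\det(\gamma^k_i,\gamma^k_{i+1})$ for $0\leqslant i\leqslant n$. By Lemma~\ref{lem:signs}, $W^k_i\neq0$. For $1\leqslant i\leqslant n$, apply the functional $\det(\gamma^k_i,\cdot\,)$ to $\gamma$. We get a periodic solution with consecutive entries $-W^k_{i-1},0,W^k_i$, so $W^k_{i-1}W^k_i>0$. Moreover, $W^k_0$ is a positive multiple of $W^{k-1}_0$ if $F_k$ is lower, and $W^k_n$ is a positive multiple of $W^{k-1}_n$ if $F_k$ is upper. Thus all the $W^k_i$ have the same sign. After a rotation and possibly a reflection of $\R^2$, we can write
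\[
\gamma^k_i=r^k_i(\cos t^k_i,\sin t^k_i),\qquad r_i^k>0,\qquad t^k_0=0,\qquad 0<t^k_{i+1}-t^k_i<\pi .
\]

Let $F_k$ be lower. For $1\leqslant i\leqslant n$, the vector $\gamma^k_i$ is a positive combination of $\gamma^{k-1}_{i-1}$ and $\gamma^{k-1}_i$, so it has an argument $\theta_i\in(t^{k-1}_{i-1},t^{k-1}_i)$. Put $\theta_0=0$ and $\theta_{n+1}=t^{k-1}_{n+1}$. The differences $\theta_{i+1}-\theta_i$ lie in $(0,2\pi)$ and have positive sine, so they lie in $(0,\pi)$. Hence $\theta_i=t^k_i$ for all $i$. Upper factors are treated in the same way. This proves i), and shows that $\Theta=t^k_{n+1}$ does not depend on $k$.

On a closed cell of $Z_{k-1}$, a function $f\in V_{k-1}$ is a linear functional of $(\cos t,\sin t)$. So the numbers $r^k_if(t^k_i)$ and $r^{k-1}_if(t^{k-1}_i)$ satisfy the same linear relations as the vectors $\gamma^k_i$ and $\gamma^{k-1}_i$. Since $f(0)=f(\Theta)=0$, this is ii).
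\end{proof}

Set $t^0_i=0$ for $i<0$ and $t^0_i=\Theta$ for $i>n+1$. Item i) gives $t^0_{i-p}\leqslant t^k_i\leqslant t^0_{i+q}$, and therefore
\begin{equation}\label{eq:count}
\text{every cell of every $Z_k$ lies in an interval of the form }(t^0_a,t^0_{a+m+1}).
\end{equation}

\section{Energy and hat functions}\label{sec:energy}

We keep the meshes of Proposition~\ref{pro:model}, and write
\[
\kappa_x=(1+\eta/x)^{1/2}.
\]
The spectral radius of $P$ on $V_0$ is less than $\kappa_x^2$.

\begin{defi}[Energy]
For complex $f,h\in H^1_0(0,\Theta)$, let
\[
\E(f,h)=\int_0^\Theta(f'\bar h'-f\bar h)\dd t,\qquad \E(f)=\E(f,f).
\]
We write $\E_J$ when the integral is taken over $J$. Let $\K_j=\ker\Pi_j$ be the space of functions vanishing on $Z_j$. Put $g_j=0$ on $Z_j$ and
\[
g_j(t)=\frac{\sin(t-c)\sin(c'-t)}{\sin(c'-c)}=\frac1{\cot(t-c)+\cot(c'-t)}
\]
on each cell $(c,c')$ of $Z_j$. Finally, let $g=\max_jg_j$.
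\end{defi}

The form $\E$ is indefinite when $\Theta>\pi$. However, $\E_J$ is positive definite on $H^1_0(J)$ for each cell $J$, because $J$ is shorter than $\pi$. Thus $\E$ is an inner product on each $\K_j$. Integration by parts gives
\begin{equation}\label{eq:orth}
\E(\Pi_jf,h)=0,\qquad h\in\K_j .
\end{equation}
Consecutive meshes have no common interior point, so $g>0$ on $(0,\Theta)$.

Let $t$ lie in a cell $J$ of $Z_j$. The \emph{hat} $\psi$ of $J$ at $t$ vanishes outside $J$, equals $1$ at $t$, and is a sinusoid on both components of $J\setminus\{t\}$. For $h\in\K_j$ we have $\E(h,\psi)=h(t)/g_j(t)$. Taking $h=\psi$, and then using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:point}
\E(\psi)=1/g_j(t),\qquad |h(t)|^2\leqslant g_j(t)\,\E_J(h),\quad h\in\K_j .
\end{equation}

The size of $\eta/x$ enters our estimates only through the next lemma.

\begin{lemma}\label{lem:cycle}
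Let $I=(\alpha,\beta)$ be a cell of $Z_k$ and $J=(c,c')$ a cell of $Z_j$, with $\alpha<c<\beta<c'$. Let $\omega_1$ be the coefficient of $f(\beta)$ in $(\Pi_kf)(c)$, and $\omega_2$ that of $f(c)$ in $(\Pi_jf)(\beta)$. Then $\omega_1\omega_2\leqslant\kappa_x^2$.
\end{lemma}

\begin{proof}
If $\Theta<\pi$, there is a sinusoid $f$ that is positive on $[0,\Theta]$. Formula \eqref{eq:interp} reproduces it, so $f(c)\geqslant\omega_1f(\beta)$ and $f(\beta)\geqslant\omega_2f(c)$. Hence $\omega_1\omega_2\leqslant1$.

Let $\Theta\geqslant\pi$. If $f$ is piecewise smooth and $f''+f\geqslant0$ in $(0,\Theta)$ as a distribution, the maximum principle on each cell gives $\Pi_lf\geqslant f$. Equality holds on $Z_l$, so at those points the jumps of $(\Pi_lf)'$ are at least those of $f'$. Hence $\Pi_lf$ satisfies the same differential inequality.

Start with $f(t)=\sin(\pi t/\Theta)$ and apply $\Pi_1,\Pi_2,\dots$ cyclically. We obtain a nondecreasing sequence of functions that are positive on $(0,\Theta)$. Between two applications of $\Pi_k$ there is one of $\Pi_j$, so in each such period the value at $\beta$ is multiplied by at least $\omega_1\omega_2$. Since $Pf\in V_0$, the spectral radius of $P$ on $V_0$ is at least $\omega_1\omega_2$.
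\end{proof}

\begin{defi}[Adapted coordinate]\label{def:adapted}
Given $t_*\in(0,\Theta)$, put $g_*=g(t_*)$. Choose $k\in\{1,\dots,m\}$ with $g_k(t_*)=g_*$, and let $I=(\alpha,\beta)$ be the cell of $Z_k$ containing $t_*$. On $\bar I$ define
\[
\varphi_+(t)=\frac{\sin(t-\alpha)}{\sin(t_*-\alpha)},\quad
\varphi_-(t)=\frac{\sin(\beta-t)}{\sin(\beta-t_*)},\quad
w=\frac{\varphi_++\varphi_-}2,\quad
y=\frac{\varphi_+-\varphi_-}{\varphi_++\varphi_-}.
\]
\end{defi}

Here $w>0$, $w(t_*)=1$ and $y(t_*)=0$. From $\varphi_+'\varphi_--\varphi_+\varphi_-'=1/g_*$ we get
\begin{equation}\label{eq:wy}
w^2y'=\frac1{2g_*}.
\end{equation}
So $y$ maps $\bar I$ increasingly onto $[-1,1]$. The sinusoids on $\bar I$ are the products of $w$ with affine functions of $y$, and the hat of $I$ at $t_*$ is $\psi=w\,(1-|y|)$.

\begin{lemma}\label{lem:harnack}
For every $j$ we have $g_j\leqslant16\kappa_x^2g_*w^2$ on $\bar I$.
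\end{lemma}

\begin{proof}
Let $J=(c,c')$ be a cell of $Z_j$ that meets $\bar I$. It cannot contain both $\alpha$ and $\beta$, for then $g_j(t_*)>g_*$. On $J$, the function $g_j$ is the product of two sinusoids, vanishing at $c$ and at $c'$, divided by their Wronskian. We compute this Wronskian with \eqref{eq:wy}.

If $J\subseteq I$, then on $J$
\[
g_j=2g_*w^2\,\frac{(y-y(c))(y(c')-y)}{y(c')-y(c)}\leqslant g_*w^2 .
\]
Otherwise we may assume, by reflection, that $\alpha\leqslant c<\beta<c'$. Put $y_c=y(c)$. Write the sinusoid that vanishes at $c'$ as $wH(y)$, with $H$ affine and normalized by $H(y_c)=1$. Then
\[
g_j=2g_*w^2\,(y-y_c)H(y)\qquad\text{on }[c,\beta].
\]
It suffices to show that $H(1)\leqslant4\kappa_x^2$.

If $y_c<-1/2$, the inequality $g_j(t_*)\leqslant g_*$ gives $H(0)<1$. So $H$ decreases and $H(1)<1$.

If $y_c\geqslant-1/2$, the coefficients in Lemma~\ref{lem:cycle} are
\[
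\omega_1=\frac{w(c)(1+y_c)}{2w(\beta)},\qquad \omega_2=\frac{w(\beta)H(1)}{w(c)} .
\]
Therefore $H(1)\leqslant4\omega_1\omega_2\leqslant4\kappa_x^2$.
\end{proof}

The cutoff in the next statement may be arbitrarily steep. This is why no lower bound on the entries of $T$ is needed.

\begin{pro}[Truncated hats]\label{pro:hats}
With the notation of Definition~\ref{def:adapted}, fix $j$. Let $\chi\colon[-1,1]\to[0,1]$ be continuous and piecewise affine, with total variation at most $2$ and with corners only at points of $y(Z_j\cap I)$. Let $f=\psi\,\chi(y)$ on $I$ and $f=0$ elsewhere. Then
\[
\E(f-\Pi_jf)\leqslant256\,\kappa_x^2/g_* .
\]
\end{pro}

\begin{proof}
Put $h=f-\Pi_jf\in\K_j$. On $\bar I$ write $f=w\,\Phi(y)$ and $h=w\,H(y)$, where $\Phi(y)=(1-|y|)\chi(y)$. By \eqref{eq:orth}, and then by $w''+w=0$, $\Phi(\pm1)=0$ and \eqref{eq:wy},
\[
\E(h)=\E(f,h)=\frac1{2g_*}\int_{-1}^1\Phi'H'\dd y .
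\]
We integrate by parts. The corners of $\chi$ contribute nothing, because $H$ vanishes there. At the endpoints $|\Phi'|\leqslant1$. If $0$ is not a corner of $\chi$, the jump of $\Phi'$ at $0$ is at most $2$ in modulus. Elsewhere $|\Phi''|=2|\chi'|$, whose integral is at most $4$. Hence $\E(h)\leqslant4\max|H|/g_*$.

By \eqref{eq:point} and Lemma~\ref{lem:harnack}, $\max|H|\leqslant4\kappa_x(g_*\E(h))^{1/2}$. The result follows.
\end{proof}

\section{The resolvent on circles}\label{sec:circles}

We now obtain one weight that serves a whole circle centered at the origin.

\begin{pro}[Truncations]\label{pro:finite}
For all $N\geqslant1$ and $x>0$ there is a positive diagonal matrix $D$ such that
\[
\big\|T^{[N]}_D\big\|\leqslant x(34\kappa_x)^m,\qquad
\big\|(z-T^{[N]}_D)^{-1}\big\|\leqslant\frac{57m^2\kappa_x}{|z-x|}\quad\text{for }|z|=x,\ z\neq x .
\]
\end{pro}

\begin{proof}
By \eqref{eq:ratio} and a limit, we may assume that $x$ is not an eigenvalue of $T^{[N]}$. Give $V_j$ the norm
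\[
\|f\|_j^2=\sum_{i=1}^n\frac{|f(t^j_i)|^2}{g(t^j_i)} .
\]
In the coordinates of Proposition~\ref{pro:model}, the norm $\|\cdot\|_0$ is that of the diagonal matrix with entries $d_i=1/\big(r^0_i\,g(t^0_i)^{1/2}\big)$. So we must estimate $P$ and its resolvent in this norm.

\emph{Step 1: the norm of $P$.} Let $c\in Z_j$ and $t\in Z_{j+1}$ be interior points, and let $\omega$ be the coefficient of $f(c)$ in $(\Pi_jf)(t)$. Let $\psi$ be the hat given by Definition~\ref{def:adapted} for $t_*=c$. By \eqref{eq:point} and Proposition~\ref{pro:hats} with $\chi=1$,
\[
\omega\leqslant(\Pi_j\psi)(t)\leqslant\psi(t)+|(\psi-\Pi_j\psi)(t)|\leqslant(1+16\kappa_x)\big(g(t)/g(c)\big)^{1/2}.
\]
In orthonormal coordinates, $\Pi_{j+1}\colon V_j\to V_{j+1}$ is thus bidiagonal with entries in $[0,17\kappa_x]$. Its norm is at most $34\kappa_x$, which gives the first bound.

\emph{Step 2: removing a given function in one period.} Let $e\in V_0$. We construct $f_0,\dots,f_{m-1}$ such that
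\begin{equation}\label{eq:fj}
f_0=e\text{ on }Z_0,\qquad f_j=f_{j-1}\text{ on }Z_j\quad(1\leqslant j\leqslant m-1),\qquad f_{m-1}=0,
\end{equation}
and
\begin{equation}\label{eq:res}
\sum_{j=0}^{m-1}\E(f_j-\Pi_jf_j)\leqslant(28m\kappa_x)^2\|e\|_0^2 .
\end{equation}

For $1\leqslant i\leqslant n$, apply Definition~\ref{def:adapted} with $t_*=t^0_i$, and call the resulting cell $I_i$. Its mesh index satisfies $k\leqslant m-1$, because $g_m(t_*)=0$. Put $Y_j=y(Z_j\cap I_i)\cup\{-1,1\}$. Let $\chi_0$ be piecewise affine with nodes $Y_0$, equal to $1$ at the node $0$ and to $0$ at the other nodes. For $j\geqslant1$, let $\chi_j$ be the piecewise affine interpolant of $\chi_{j-1}$ at the nodes $Y_j$. Interpolation does not increase the total variation, so Proposition~\ref{pro:hats} applies to $f_{j,i}=\psi\,\chi_j(y)$. Since $Y_k=\{-1,1\}$, we have $\chi_j=0$ for $j\geqslant k$. Hence the functions $f_j=\sum_ie(t^0_i)f_{j,i}$ satisfy \eqref{eq:fj}.

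By \eqref{eq:count} we have $I_i\subseteq(t^0_{i-m},t^0_{i+m})$, and so a cell of $Z_j$ meets $I_i$ for at most $3m$ values of $i$. The function $f_{j,i}-\Pi_jf_{j,i}$ vanishes on the cells of $Z_j$ that do not meet $I_i$. The Cauchy--Schwarz inequality on each cell gives
\[
\E(f_j-\Pi_jf_j)\leqslant3m\sum_i|e(t^0_i)|^2\,\E(f_{j,i}-\Pi_jf_{j,i})\leqslant768\,m\kappa_x^2\|e\|_0^2 .
\]
Summing over $j$ we get \eqref{eq:res}.

\emph{Step 3: the energy identity.} Let $|\lambda|=1$ and $u\in V_0$, and apply Step 2 to $e=\lambda u-Pu$. Define
\[
v_j=\lambda\,\Pi_j\cdots\Pi_1u-f_j\quad(0\leqslant j\leqslant m-1),\qquad v_m=\lambda v_0 .
\]
On $Z_0=Z_m$ we have $v_0=Pu$ and $v_{m-1}=\lambda Pu=v_m$. Together with \eqref{eq:fj}, this shows that
\[
a_j=v_{j-1}-v_j\in\K_j,\qquad 1\leqslant j\leqslant m .
\]
Put $b_j=v_j-\Pi_jv_j\in\K_j$. Then $b_j=-(f_j-\Pi_jf_j)$ for $1\leqslant j<m$, and $b_m=-\lambda(f_0-\Pi_0f_0)$. So $\sum_j\E(b_j)$ is the left side of \eqref{eq:res}. By \eqref{eq:orth},
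\[
\E(v_{j-1})-\E(v_j)=\E(a_j)+2\operatorname{Re}\E(b_j,a_j).
\]
The left sides add up to zero, since $|\lambda|=1$. As $\E$ is an inner product on each $\K_j$, we obtain
\begin{equation}\label{eq:aj}
\sum_{j=1}^m\E(a_j)\leqslant4\sum_{j=1}^m\E(b_j)\leqslant(56m\kappa_x)^2\|e\|_0^2 .
\end{equation}

\emph{Step 4: the resolvent.} On $Z_0$ we have $\sum_ja_j=(1-\lambda)v_0=(1-\lambda)Pu$. By \eqref{eq:count}, a cell contains at most $m$ points of $Z_0$. So \eqref{eq:point} gives
\[
|1-\lambda|^2\|Pu\|_0^2\leqslant m\sum_{j=1}^m\sum_{i=1}^n\frac{|a_j(t^0_i)|^2}{g(t^0_i)}\leqslant m^2\sum_{j=1}^m\E(a_j).
\]
Since $\|u\|_0\leqslant\|Pu\|_0+\|e\|_0$, we conclude from \eqref{eq:aj} that $|1-\lambda|\,\|u\|_0\leqslant57m^2\kappa_x\|e\|_0$. Take $\lambda=z/x$.
\end{proof}

\begin{pro}[Semi-infinite matrix]\label{pro:circle}
For $z\notin[0,\infty)$, the matrices $(z-T^{[N]})^{-1}$ converge entrywise to $G(z)$. Moreover, for each $x>0$ there is a weight $D=D_x$ such that:
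\begin{enumerate}
\item $\|T_D\|\leqslant x(34\kappa_x)^m$, and $\|G_D(z)\|\leqslant57m^2\kappa_x/|z-x|$ for $|z|=x$, $z\neq x$.
\item The point $x$ is an eigenvalue of $T_D$ if and only if $\Psi(\{x\})\neq0$.
\end{enumerate}
\end{pro}

\begin{proof}
By Proposition~\ref{pro:finite} and \eqref{eq:ratio}, each entry of $(z-T^{[N]})^{-1}$ is locally bounded on $\C\setminus[0,\infty)$, uniformly in $N$. For $|z|>\|T\|$ the Neumann series shows that it converges to the corresponding entry of $G$. Vitali's theorem gives the first assertion. Taking a subsequential limit of the weights of Proposition~\ref{pro:finite}, normalized to have first entry $1$, we get i).

By i) and \eqref{eq:formal}, $G_D(z)=(z-T_D)^{-1}$ for $|z|=x$, $z\neq x$. Let $z\to x$ along this circle. By dominated convergence, $(z-x)G(z)$ tends entrywise to $Q=B(x)\Psi(\{x\})A(x)$. By i), $Q_D$ is bounded and $(z-x)G_D(z)\to Q_D$ weakly. If $\Psi(\{x\})\neq0$, then $Q\neq0$, since its leading block is $\xi\Psi(\{x\})\nu^\top$. A nonzero column of $Q_D$ is then an eigenvector. Conversely, if $T_Du=xu$ with $0\neq u\in\ell^2$, then $(z-x)G_D(z)u=u$. Hence $Q_Du=u$ and $Q\neq0$.
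\end{proof}

\section{The resolvent off the support}\label{sec:gaps}

Proposition~\ref{pro:circle} gives no bound at the points of $[0,\infty)\setminus S$. We reach them through a maximum principle in which the weight varies with the point.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $\Omega$ be an open disc and $F$ a semi-infinite matrix with entries holomorphic near $\bar\Omega$. Let $K,M>0$. Suppose that for each $z\in\partial\Omega$ there is a weight $D$ with $\|T_D\|\leqslant K$ and $\|F_D(z)\|\leqslant M$. Then there is a diagonal matrix $D(z)$, with zero-free holomorphic entries in $\Omega$, such that
\[
\|T_{D(z)}\|\leqslant K,\qquad\|F_{D(z)}(z)\|\leqslant2M,\qquad z\in\Omega .
\]
The same bounds hold for the weight $|D(z)|$.
\end{lemma}

\begin{proof}
Fix $N$. By continuity and compactness, $\partial\Omega$ splits into finitely many arcs, on each of which a single weight gives $\|T_D\|\leqslant K$ and $\|F^{[N]}_D(z)\|\leqslant2M$. In this way each $d_i$ becomes a positive step function on $\partial\Omega$. Let $d_i(z)$ be an outer function with that boundary modulus, with $d_0=1$. Both $d_i$ and $1/d_i$ are bounded and holomorphic in $\Omega$.

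Conjugation by a unitary diagonal matrix preserves norms. Hence the bounded holomorphic matrices $T^{[N]}_{D(z)}$ and $F^{[N]}_{D(z)}(z)$ have boundary norms at most $K$ and $2M$ almost everywhere, and these bounds persist in $\Omega$. The moduli $|d_i(z)|$, $i\leqslant N$, satisfy \eqref{eq:ratio}. So Montel's theorem allows us to let $N\to\infty$ along a subsequence, and the limits have no zeros.
\end{proof}

For $z\notin S$ we write
\[
\delta(z)=\dist(z,S),\qquad\tau(z)=|z|+\delta(z),\qquad\kappa(z)=\big(1+\eta/\tau(z)\big)^{1/2}.
\]

\begin{pro}\label{pro:upper}
For each $z_0\notin S$ there is a weight $D$ with
\[
\|T_D\|\leqslant\tau(z_0)\big(C\kappa(z_0)\big)^m,\qquad\|G_D(z_0)\|\leqslant\frac{Cm^2\kappa(z_0)}{\delta(z_0)} .
\]
In particular, by \eqref{eq:formal}, $z_0\notin\sigma(T_D)$ and $(z_0-T_D)^{-1}=G_D(z_0)$.
\end{pro}

\begin{proof}
Put $\delta=\delta(z_0)$ and $x=|z_0|$.

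Suppose first that $\delta\leqslant8x$. Then $x\leqslant\tau(z_0)\leqslant9x$. Let $r=\delta/32\leqslant x/4$. If $|z_0-x|\geqslant r/2$, the weight $D_x$ has the required properties. Otherwise, the disc $\Omega$ of center $x$ and radius $r$ contains $z_0$, and $\bar\Omega$ does not meet $S$. Put
\[
h(z)=1-(z-x)^2/r^2,\qquad F=hG .
\]
On $\partial\Omega$ we have $3x/4\leqslant|z|\leqslant5x/4$ and
\[
|h(z)|=\frac{2|\operatorname{Im}z|}r\leqslant\frac{2\,\big|z-|z|\big|}r .
\]
So the weights $D_{|z|}$ satisfy the hypothesis of Lemma~\ref{lem:max} with $K=x(C\kappa_x)^m$ and $M=Cm^2\kappa_x/r$. This includes the two real points of $\partial\Omega$, where $F=0$. Since $|h(z_0)|\geqslant3/4$, the claim follows.

Now suppose that $\delta>8x$. The disc $\Omega=\{|z|<\delta/2\}$ contains $z_0$, and $\bar\Omega$ does not meet $S$. On $\partial\Omega$ we have $3\delta/8\leqslant\delta(z)\leqslant13\delta/8\leqslant8|z|$. So the first case applies at each point of $\partial\Omega$, where $\delta(z)$ and $\tau(z)$ are comparable to $\delta(z_0)$ and $\tau(z_0)$. Apply Lemma~\ref{lem:max} with $F=G$.
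\end{proof}

\begin{pro}\label{pro:isolated}
If $z_0$ is an isolated point of $S$, then $z_0\notin\sigma_{\rm ess}(T_D)$ for some admissible weight $D$.
\end{pro}

\begin{proof}
The entries of $F(z)=(z-z_0)G(z)$ are holomorphic near $z_0$, and $F(z_0)=B(z_0)\Psi(\{z_0\})A(z_0)$ has finite rank. By Proposition~\ref{pro:upper}, Lemma~\ref{lem:max} applies on a small disc about $z_0$. The operators $X(z)=z-T_{D(z)}$ and $Y(z)=F_{D(z)}(z)$ are uniformly bounded and have holomorphic entries, so they are holomorphic in norm. They satisfy $XY=YX=(z-z_0)I$.

Differentiating at $z_0$, we see that $Y'(z_0)$ is a two-sided inverse of $X(z_0)$ modulo operators of finite rank. So $X(z_0)$ is Fredholm. Its index is zero, because $X(z)$ is invertible for $z\neq z_0$. Take $D=|D(z_0)|$.
\end{proof}

\section{Identification of the resolvent with the Green matrix}\label{sec:ident}

It remains to show that no weight removes a point of $S$ from the spectrum. Analytic continuation from infinity is not enough for this, since the resolvent set of $T_D$ may be disconnected.

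\begin{lemma}\label{lem:pairs}
Let $D$ be admissible, $z\notin\R$ and $\ell\geqslant1$. The products $G_D(z)_{i,k}\,G_D(z)_{l,j}$ are bounded uniformly for $n\geqslant\ell$, $0\leqslant i,j<\ell$ and $n\leqslant k,l<n+\ell$.
\end{lemma}

\begin{proof}
Let $H$ be any finite TN matrix with $\|H\|\leqslant K$, and let $|a-b|\leqslant1$. Put $\phi(\lambda)=\big((\lambda-H)^{-1}H\big)_{b,a}$. Then
\[
\det\big(\lambda-H(I+te_ae_b^\top)\big)=\big(1-t\phi(\lambda)\big)\det(\lambda-H).
\]
For $t>0$ the left side has only real zeros, by Theorem~\ref{teo:TN} i). So $\phi$ omits $(0,\infty)$ in each open half-plane. Also $|\phi(\pm2\mathrm iK)|\leqslant1$. By Schottky's theorem, $|\phi(z)|$ is bounded in terms of $z$ and $K$ alone.

Now take $H=T^{[N]}_D$ with $N\geqslant n+\ell$, and put $M=(z-H)^{-1}H$. Let $Y$ agree with the identity except in the two diagonal blocks with indices $[0,\ell)$ and $[n,n+\ell)$. Let each block range over the open set of Theorem~\ref{teo:TN} iii). We multiply $H$ by the $2\ell^2$ factors of $Y$ one at a time. All partial products are TN, with norm at most $2^{2\ell^2}\|T_D\|$. By the previous paragraph,
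\[
\det\big(I-M(Y-I)\big)=\frac{\det(z-HY)}{\det(z-H)}
\]
is bounded independently of $Y$, $n$ and $N$.

The left side is a polynomial of degree at most $2\ell$ in the $2\ell^2$ block entries of $Y-I$. It is bounded on a fixed open set, so its coefficients are bounded. Up to sign, these include $M_{i,j}$, $M_{l,k}$ and $M_{i,j}M_{l,k}-M_{i,k}M_{l,j}$. Hence $M_{i,k}M_{l,j}$ is bounded. Since $M=z(z-H)^{-1}-I$, we conclude by letting $N\to\infty$ and using Proposition~\ref{pro:circle}.
\end{proof}

\begin{pro}\label{pro:lower}
For every admissible weight $D$ we have $S\subseteq\sigma(T_D)$ and $S'\subseteq\sigma_{\rm ess}(T_D)$. Moreover, $(z-T_D)^{-1}=G_D(z)$ for all $z\notin\sigma(T_D)$.
\end{pro}

\begin{proof}
We drop the subscript $D$. Let $z_0\notin\sigma_{\rm ess}(T)$. There is an operator $W$ of finite rank such that $z_0-T-W$ is invertible. By approximation, we may take $W$ supported in $[0,\ell)^2$ for some $\ell\geqslant2m$. If $z_0\notin\sigma(T)$ we take $W=0$, and then any $\ell\geqslant2m$ will do. The operator $R(z)=(z-T-W)^{-1}$ is holomorphic near $z_0$.

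Fix a nonreal $z$ near $z_0$. Let $E_n$ be the projection onto the first $n$ coordinates, and put $\Gamma_n=TE_n-E_nT$. The matrices $\Gamma_n$ are uniformly bounded and supported in $[n-m,n+m)^2$. For $n\geqslant\ell+m$ we have $\Gamma_n=E_n(z-T-W)-(z-T-W)E_n$. Using \eqref{eq:formal}, we get the following identities in the block $[0,\ell)^2$:
\[
R\,\Gamma_nG=R-G-RWG,\qquad -G\,\Gamma_nR=R-G-GWR .
\]
The right sides do not depend on $n$.

Multiply any entry of the first identity by any entry of the second. On the left we get a sum of a bounded number of terms. In each term the two factors from $G$ have a bounded product, by Lemma~\ref{lem:pairs}. The two factors from $R$ tend to zero as $n\to\infty$, because the rows and columns of $R$ lie in $\ell^2$. So the product is zero, and at least one of the two right sides is the zero matrix.

Write $R_0$ and $G_0$ for the leading $\ell\times\ell$ blocks. We have found that
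\[
(I+R_0W)G_0=R_0\qquad\text{or}\qquad G_0(I+WR_0)=R_0 .
\]
In the first case $(I+R_0W)(I-G_0W)=I$, and in the second $(I-WG_0)(I+WR_0)=I$. In both cases $I+R_0W$ is invertible and
\[
G_0=(I+R_0W)^{-1}R_0 .
\]
This holds for all nonreal $z$ near $z_0$, so $G_0$ extends meromorphically to a neighborhood of $z_0$. By \eqref{eq:corner}, $z_0\notin S'$.

If $z_0\notin\sigma(T)$, the extension is $R_0$, which is holomorphic. Hence $z_0\notin S$. As $\ell$ is arbitrary in this case, $G(z_0)=R(z_0)$.
\end{proof}

\section{Spectral Favard theorem}

We now restore the shift and collect the results. We put $\|(z-T_D)^{-1}\|=\infty$ for $z\in\sigma(T_D)$.

\begin{teo}[Favard spectral theorem in operator form]\label{teo:main}
Let $T$ be a bounded banded matrix with $p$ subdiagonals and $q$ superdiagonals, such that $T+sI$ has a PBF for some $s\geqslant0$. Let $\Psi$ be the matrix of positive measures of Theorem~\ref{teo:BFM} and $S$ its support. Let $D$ range over the admissible weights. Then:
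\begin{enumerate}
\item The support and its accumulation points are
\[
S=\bigcap_D\sigma(T_D),\qquad S'=\bigcap_D\sigma_{\rm ess}(T_D).
\]
\item For every $D$, and on the whole resolvent set of $T_D$,
\[
(z-T_D)^{-1}=D\Big(\int\frac{B(x)\dd\Psi(x)A(x)}{z-x}\Big)D^{-1}.
\]
\item There is an absolute constant $C$ such that, for all $z\in\C\setminus S$,
\[
\frac1{\dist(z,S)}\leqslant\inf_D\big\|(z-T_D)^{-1}\big\|\leqslant
\frac{C(p+q)^2}{\dist(z,S)}\Big(1+\frac{\eta+s}{|z+s|+\dist(z,S)}\Big)^{1/2}.
\]
\item A point $x>-s$ is an atom of $\Psi$ if and only if it is an eigenvalue of $T_D$, where $D=D_{x+s}$ is the weight that Proposition~\ref{pro:circle} provides for $T+sI$.
\end{enumerate}
\end{teo}

\begin{proof}
Replacing $T$ by $T+sI$, we may assume that $s=0$. Proposition~\ref{pro:lower} gives ii) and the inclusions $\subseteq$ in i). Propositions~\ref{pro:upper} and~\ref{pro:isolated} give the opposite inclusions. The upper bound in iii) is Proposition~\ref{pro:upper}. The lower bound follows from $\|(z-T_D)^{-1}\|\geqslant1/\dist(z,\sigma(T_D))$ and $S\subseteq\sigma(T_D)$. Item iv) is Proposition~\ref{pro:circle} ii).
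\end{proof}

As for Jacobi matrices, we can now use perturbation theory to locate the support.

\begin{coro}[Stability of the support]
Let $T$ and $\tilde T$ be bounded and have PBFs with the same $p$ and $q$. Let $S$ and $\tilde S$ be the supports of their matrices of measures.
\begin{enumerate}
\item If $\tilde T_{i,j}/T_{i,j}\to1$ as $i\to\infty$ within the band, then $S$ and $\tilde S$ have the same accumulation points.
\item If $|\tilde T_{i,j}-T_{i,j}|\leqslant\varepsilon T_{i,j}$ for all $i,j$, then every $x\in\tilde S\setminus\{0\}$ satisfies
\[
\dist(x,S)\leqslant\varepsilon\,m^2(C\kappa_x)^{m+1}(2x+\eta),
\]
where $\eta$ and $\kappa_x$ refer to $T$.
\end{enumerate}
\end{coro}

\begin{proof}
In i) the entries of $T$ and $\tilde T$ are comparable, so the two matrices have the same admissible weights. For each such weight, $\tilde T_D-T_D$ is banded with entries tending to zero, hence compact. Apply Theorem~\ref{teo:main} i).

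In ii) we may assume that $x\notin S$. Take the weight that Proposition~\ref{pro:upper} gives for $T$ at $x$. The entries of $T$ are nonnegative, so $\|\tilde T_D-T_D\|\leqslant\varepsilon\|T_D\|$. Since $x\in\sigma(\tilde T_D)$, we must have $\varepsilon\|T_D\|\,\|G_D(x)\|\geqslant1$. Finally, $\kappa(x)\leqslant\kappa_x$ and $\tau(x)\leqslant2x+\eta$.
\end{proof}

\section{Periodic matrices and optimality}

For $p=q=1$ one weight makes $T$ symmetric, and then the lower bound in Theorem~\ref{teo:main} iii) is an equality. We show that both facts fail for every other band.

Let $T$ have a PBF whose factors are $2$-periodic. The product of the doubly infinite periodic factors acts on the sequences with $u_{i+2}=\mu u_i$ by a $2\times2$ matrix $a(\mu)$. We order the zeros of the polynomial $\mu^p\det(z-a(\mu))$ so that
\[
0<|\mu_1(z)|\leqslant\dots\leqslant|\mu_m(z)|.
\]
These are the Floquet multipliers, that is, the eigenvalues of the shift by two indices on the $m$-dimensional space of solutions of the periodic recurrence.

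\begin{lemma}\label{lem:floquet}
If $D$ is admissible and $z_1,z_2\notin\sigma(T_D)$, then $|\mu_p(z_2)|\leqslant|\mu_{p+1}(z_1)|$.
\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, the ratios $d_{i+1}/d_i$ are bounded above and below. The first $p$ columns of $D^{-1}(z_2-T_D)^{-1}$ are independent solutions of $((z_2-T)u)_i=0$, $i\geqslant p$, and they satisfy $Du\in\ell^2$. Their tails are independent too, because the extreme diagonals of $T$ do not vanish. So one of them has a nonzero component in a generalized eigenspace with multiplier of modulus at least $|\mu_p(z_2)|$. This forces $d_{2n}=O(|\mu_p(z_2)|^{-n})$.

The matrix $T^\top$ has $q$ subdiagonals and multipliers $1/\mu_j$. The same argument, with the weight $D^{-1}$, gives $1/d_{2n}=O(|\mu_{p+1}(z_1)|^n)$. Multiply the two estimates.
\end{proof}

\begin{teo}[Optimality]\label{teo:optimal}
Let $(p,q)\neq(1,1)$. There is an absolute constant $c>0$ such that, for all large $M$, some bounded matrix $T$ with a PBF of type $(p,q)$ satisfies $M\leqslant\eta\leqslant7M$ and
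\[
\inf_D\big\|(-1-T_D)^{-1}\big\|\geqslant c\sqrt M .
\]
Along this family, $\kappa(-1)\to\infty$ and the upper bound of Theorem~\ref{teo:main} iii) is attained at $z=-1$, up to a factor independent of $M$. Moreover, for these matrices no admissible weight gives $\sigma(T_D)=S$.
\end{teo}

\begin{proof}
By transposition we may assume that $p\geqslant2$.

First let $(p,q)=(2,1)$ and $T=L_1L_2U$. Here $L_1$ and $L_2$ have unit diagonal and subdiagonals $(1,M,1,M,\dots)$ and $(M,1,M,1,\dots)$. The matrix $U$ has diagonal $(M,1,M,1,\dots)$ and superdiagonal $(1,1,\dots)$. Then
\[
a(\mu)=\begin{bmatrix}1&M/\mu\\1&1\end{bmatrix}\begin{bmatrix}1&1/\mu\\M&1\end{bmatrix}\begin{bmatrix}M&1\\\mu&1\end{bmatrix},
\]
so that
\[
\tr a=3M+3+\frac{M^3+1}\mu,\qquad\det a=\frac{(M-\mu)^3}{\mu^2}.
\]
For $M\geqslant4$, the Perron eigenvalue $\Lambda$ of the positive matrix $a(M^2)$ is at most $\tr a+|\det a|^{1/2}\leqslant6M$. Its eigenvector gives a positive sequence $u$ with $Tu\leqslant\Lambda u$. Hence $M=T_{0,0}\leqslant\eta\leqslant\Lambda\leqslant6M$.

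Substituting $\mu=M^{3/2}v$ we get
\[
-M^{-9/2}\mu^2\det(z-a(\mu))=v^3+zv+O(M^{-1/2}),
\]
coefficientwise in $v$ and uniformly for $z\in[-2,-1]$. The zeros $0,\pm|z|^{1/2}$ of $v^3+zv$ are simple. Therefore
\[
|\mu_j(z)|=M^{3/2}\big(|z|^{1/2}+O(M^{-1/2})\big),\qquad j\in\{2,3\}.
\]
Put $h=1/(c\sqrt M)$, with $c$ a sufficiently small absolute constant. For large $M$ we have $h<1$ and
\begin{equation}\label{eq:cross}
|\mu_p(-1-h)|>|\mu_{p+1}(-1)| .
\end{equation}

For general $p\geqslant2$ and $q\geqslant1$, replace $T$ by $(I+\varepsilon\Sigma^\top)^{p-2}\,T\,(I+\varepsilon\Sigma)^{q-1}$, where $\Sigma_{i,j}=\delta_{i+1,j}$ and $\varepsilon>0$. As $\varepsilon\to0$, the new $\det(z-a(\mu))$ tends coefficientwise to the previous one. So $p-2$ multipliers tend to $0$, $q-1$ tend to $\infty$, and the other three tend to the previous multipliers. For small $\varepsilon$, inequality \eqref{eq:cross} still holds, and $M\leqslant\eta\leqslant7M$.

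By Lemma~\ref{lem:floquet} and \eqref{eq:cross}, for every admissible $D$ at least one of the points $-1$ and $-1-h$ belongs to $\sigma(T_D)$. Neither belongs to $S$, so $\sigma(T_D)\neq S$. It also follows that $\|(-1-T_D)^{-1}\|\geqslant1/h=c\sqrt M$.

Finally, $\dist(-1,S)\geqslant1$ and $\kappa(-1)\leqslant(1+7M)^{1/2}$. Theorem~\ref{teo:main} iii) then gives
\[
c\sqrt M\leqslant\dist(-1,S)\,\inf_D\big\|(-1-T_D)^{-1}\big\|\leqslant Cm^2\kappa(-1)\leqslant Cm^2(1+7M)^{1/2},
\]
which proves the remaining assertions.
\end{proof}

\end{document}
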